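\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sor}{\mathrm{sor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\rlmin}{\mathrm{rlmin}}
\newcommand{\Rlminl}{\mathrm{Rlminl}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\nmin}{\mathrm{nmin}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\title{Cycles and sorting index for lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poznanovi\'c showed that the pairs $(\sor,\cyc)$ and $(\inv,\rlmin)$ have the same distribution on the rook placements of a Ferrers board, that is, on the Bruhat interval below a $312$-avoiding permutation. Using two-sided versions of these statistics, we extend the theorem and its set-valued refinement to the interval below any smooth permutation. This range is exact: on every lower interval the sorting index dominates the inversion number, and we determine all cases of equality. In an arbitrary finite Coxeter group, we prove that $w$ is rationally smooth if and only if the reflection distance from a point of $[e,w]$ has the same distribution on $[e,w]$ for all points, and that this distribution is then a product over the exponents of $w$. We construct the corresponding Mahonian-Stirling pairs explicitly in types $A_n$, $B_n$, and $D_n$. For the whole group $D_n$, this settles a case left open by Petersen.
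\end{abstract}

\section{Introduction}

For $\sigma\in S_n$, let $\inv(\sigma)$ count the pairs $i<j$ with $\sigma(i)>\sigma(j)$. Let $\Rlminl(\sigma)$ be the set of letters of $\sigma$ with no smaller letter to their right, and let $\Cyc(\sigma)$ consist of the least element of each cycle. The sizes of these two sets are denoted by $\rlmin(\sigma)$ and $\cyc(\sigma)$. One can sort $\sigma$ by using transpositions to bring $n,n-1,\dots,1$ to their own places, in this order. The distances covered by these letters add up to the sorting index $\sor(\sigma)$. By results of Bj\"orner and Wachs~\cite{BW} and Petersen~\cite{Petersen},
\[
\sum_{\sigma\in S_n}q^{\inv(\sigma)}t^{\rlmin(\sigma)}=\sum_{\sigma\in S_n}q^{\sor(\sigma)}t^{\cyc(\sigma)}=\prod_{k=1}^n\bigl(t+q[k-1]_q\bigr),
\]
where $[m]_q=1+q+\dots+q^{m-1}$. Chen, Gong, and Guo~\cite{CGG} explained this identity with a bijection of Foata and Han~\cite{FH}.

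Poznanovi\'c~\cite{Poz} proved that $(\inv,\Rlminl)$ and $(\sor,\Cyc)$ remain equidistributed on every set
\[
S_{\mathbf r}=\{\sigma\in S_n:\sigma(k)\le r_k \text{ for all } k\},\qquad r_1\le\dots\le r_n\le n,
\]
of rook placements on a Ferrers board. She also allowed $\sigma$ to be sorted to any $\sigma_0\in S_{\mathbf r}$ in place of the identity $e$, and treated signed permutations. Eu, Lo, and Wong~\cite{ELW} added further set-valued statistics and passed to colored permutations, again on Ferrers boards.

The nonempty sets $S_{\mathbf r}$ are exactly the Bruhat intervals $[e,w]$ for which $w$ avoids the pattern $312$~\cite{Ding}. In Section~\ref{S:A} we consider all lower Bruhat intervals. Each step of the sorting can be measured by following either the largest letter or the last place, and a word $\eps\in\{\LL,\PP\}^n$ records these choices. This gives statistics $\sor_\eps$, $\Cyc_\eps$, and $\Rec_\eps$, which for $\eps=\LL^n$ are $\sor$, $\Cyc$, and $\Rlminl$. A permutation is smooth if it avoids $3412$ and $4231$~\cite{LS}. We show that every smooth $w$ has a word $\eps$, called admissible, and positive integers $h_k$ such that
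\begin{equation}\label{main}
\sum_{\sigma\le w}q^{\sor_\eps(\sigma,\sigma_0)}\prod_{k\in\Cyc_\eps(\sigma,\sigma_0)}t_k
=\sum_{\sigma\le w}q^{\inv(\sigma)}\prod_{k\in\Rec_\eps(\sigma)}t_k
=\prod_{k=1}^n\bigl(t_k+q[h_k-1]_q\bigr)
\end{equation}
for all $\sigma_0\le w$. Theorem~\ref{thmrange} shows that the hypothesis cannot be weakened. For arbitrary $w$ and $\eps$, the statistic $\sor_\eps$ stochastically dominates $\inv$ on $[e,w]$, and even their averages differ unless $\eps$ is admissible for $w$. In particular, $\sor$ and $\inv$ are equidistributed on no lower intervals besides the sets $S_{\mathbf r}$. We also give a colored version of~\eqref{main}.

For a finite Coxeter group $W$ with length $\ell$, reflection length $\ell'$, and exponents $m_i$, Petersen~\cite[Section 5]{Petersen} asked for a description of partners for $\ell$ and for $\ell'$ with joint distribution
\begin{equation}\label{Wqt}
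\prod_i\bigl(1+tq[m_i]_q\bigr).
\end{equation}
He found them in types $A_n$ and $B_n$. The type $D_n$ results in~\cite{CGG,Poz,ELW} concern a different product, in which $\ell'$ is replaced by the length with respect to a set that contains non-reflections.

Every rationally smooth $w\in W$ has its own exponents $m_i$, so the same question can be asked for $[e,w]$. In Section~\ref{S:W} we prove, without using the classification of finite Coxeter groups, that $w$ is rationally smooth if and only if $\sum_{\sigma\le w}t^{\ell'(\sigma\sigma_0^{-1})}$ is the same for all $\sigma_0\le w$. We deduce that in this case
\begin{equation}\label{ST}
\sum_{\sigma\le w}t^{\ell'(\sigma\sigma_0^{-1})}=\prod_i(1+m_it)\qquad\text{for every }\sigma_0\le w .
\end{equation}
Several cases of~\eqref{ST} were known. For the longest element it is the formula of Shephard and Todd~\cite{ShT}, and for Ferrers boards it is in~\cite{Poz}. For Weyl groups and $\sigma_0=w$ it follows from~\cite{HLSS,Hultman,OPY,Slofstra}, and we use that case. For $S_n$ and $\sigma_0=e$ it can be reduced to Ferrers boards by~\cite{CHSS}.

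Finally, we give explicit partners for $\ell$ and $\ell'$ with distribution~\eqref{Wqt}, first on $D_n$ and then on every rationally smooth lower interval of type $A_n$, $B_n$, or $D_n$. In the remaining types~\eqref{ST} shows that such partners exist, but we do not obtain a type-independent description of them.

\section{Statistics on lower Bruhat intervals}\label{S:A}

An entry of $\sigma\in S_n$ is a pair $(i,\sigma(i))$, with place $i$ and letter $\sigma(i)$. The product $\sigma\,(i\,j)$ is obtained by exchanging the letters in places $i$ and $j$, and $s_i=(i\;i{+}1)$. The Bruhat order is generated by the relations $\sigma\,(i\,j)<\sigma$ for $i<j$ and $\sigma(i)>\sigma(j)$. It is preserved by taking inverses, and the lifting property~\cite[Proposition 2.2.7]{BB} gives
\begin{equation}\label{lift}
[e,w]\,s_i=[e,w]\quad\text{whenever } ws_i<w .
\end{equation}

\subsection{Statistics based on inversions}

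Fix a word $\eps=\eps_1\cdots\eps_n\in\{\LL,\PP\}^n$. For $k\le n$, the leading entry of $\sigma\in S_k$ is the entry with letter $k$ if $\eps_k=\LL$, and the entry with place $k$ if $\eps_k=\PP$. The number of inversions that involve it is
\[
\delta(\sigma)=\begin{cases}k-\sigma^{-1}(k),&\text{if }\eps_k=\LL,\\ k-\sigma(k),&\text{if }\eps_k=\PP.\end{cases}
\]
Let $\partial\sigma\in S_{k-1}$ be obtained by deleting the leading entry and renumbering the remaining places and letters in order. Taking inverses exchanges $\LL$ and $\PP$, so in an argument about a single step we may assume that $\eps_k=\LL$.

For $\sigma\in S_n$ set $\sigma^{(n)}=\sigma$, $\sigma^{(k-1)}=\partial\sigma^{(k)}$, and $a_k(\sigma)=\delta(\sigma^{(k)})$. Then $\inv(\sigma)=\sum_k a_k(\sigma)$, and we define
\[
\Rec_\eps(\sigma)=\{k:a_k(\sigma)=0\}.
\]
This is $\Rlminl(\sigma)$ when $\eps=\LL^n$, and the set of places of the left-to-right maxima when $\eps=\PP^n$.

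Say that $w\in S_k$ is decreasing at the top if the entries that form an inversion with its leading entry make up a decreasing subsequence. For $\eps_k=\LL$ this means that $w$ decreases from the letter $k$ onward. The word $\eps$ is \emph{admissible} for $w\in S_n$ if every $w^{(k)}$ is decreasing at the top. In that case the heights of $w$ are the numbers $h_k=a_k(w)+1$. The next two lemmas are essentially due to Gasharov~\cite{Gasharov}, and we include their short proofs.

\begin{lemma}\label{lemsmooth}
A permutation $w$ has an admissible word if and only if it is smooth. The word $\LL^n$ is admissible for $w$ if and only if $w$ avoids $312$.
\end{lemma}

\begin{proof}
Suppose that $w$ has an occurrence of $3412$ or $4231$, and consider the first step at which one of its entries is deleted. Both patterns are involutions, so we may assume that this is an $\LL$ step. The deleted entry plays the role of $4$ and is followed by an increasing pair, so the word is not admissible. The same argument applies to $312$ and $\LL^n$. Conversely, a failure at an $\LL$ step exhibits the pattern $312$.

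Deleting an entry preserves smoothness. So it remains to show that a smooth $w\in S_n$ is decreasing at the top for some choice of $\eps_n$. Let $w(p)=n$ and $w(n)=r$, and suppose that both choices fail. Then there are places $p<i<j$ with $w(i)<w(j)$, and places $a<b$ with $r<w(a)<w(b)$. Avoidance of $4231$ forces $w(i)<r$ and $a<p$. But then the letters $w(a),n,w(i),r$ form the pattern $3412$.
\end{proof}

\begin{lemma}\label{lemfiber}
If $w\in S_k$ is decreasing at the top, then
\[
[e,w]=\{\sigma\in S_k:\ \delta(\sigma)\le\delta(w)\text{ and }\partial\sigma\le\partial w\}.
\]
\end{lemma}

\begin{proof}
Let $\eps_k=\LL$ and $w(p)=k$. Every $\sigma$ in the set on the right is reached from $w$ by first lowering $\partial w$ to $\partial\sigma$, with $k$ kept in place $p$, and then moving $k$ to the right. Hence $\sigma\le w$.

For the other inclusion, it suffices to show that the set on the right is closed under exchanging the letters of an inversion. An exchange that does not involve $k$ preserves $\delta(\sigma)$ and lowers $\partial\sigma$. An exchange that involves $k$ lowers $\delta(\sigma)$ and permutes the places $p,\dots,k-1$ of $\partial\sigma$. Since $\partial w$ decreases on these places, such a permutation preserves $[e,\partial w]$ by~\eqref{lift}.
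\end{proof}

The map $\sigma\mapsto(\delta(\sigma),\partial\sigma)$ is a bijection from $S_k$ to $\{0,\dots,k-1\}\times S_{k-1}$. So, if $\eps$ is admissible for $w$, repeated use of Lemma~\ref{lemfiber} shows that $\sigma\mapsto(a_1,\dots,a_n)$ maps $[e,w]$ bijectively onto $\prod_k\{0,\dots,h_k-1\}$. This gives the second equality in~\eqref{main}.

\begin{corollary}\label{corinv}
If $\eps$ is admissible for $w$, with heights $h_1,\dots,h_n$, then
\[
\sum_{\sigma\le w}q^{\inv(\sigma)}\prod_{k\in\Rec_\eps(\sigma)}t_k=\prod_{k=1}^n\bigl(t_k+q[h_k-1]_q\bigr).
\]
\end{corollary}

\subsection{Cycles and sorting index for smooth intervals}

Let $\eps$ be admissible for $w$ and let $\sigma,\tau\le w$. (We write $\tau$ for the target $\sigma_0$ here, to keep subscripts free.) We sort $\sigma$ to $\tau$ through permutations $\sigma_k\in S_k$, starting with $\sigma_n=\sigma$. Given $\sigma_k$, define $b_k\in\{0,\dots,h_k-1\}$ by
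\[
b_k\equiv\delta(\sigma_k)-\delta(\tau^{(k)})\pmod{h_k}.
\]
If the leading entry of $\tau^{(k)}$ is not an entry of $\sigma_k$, apply to $\sigma_k$ the unique transposition that makes it one. Then delete this entry and renumber to obtain $\sigma_{k-1}$. The sorting index is
\[
\sor_\eps(\sigma,\tau)=b_1+\dots+b_n .
\]
The idea of measuring distances cyclically is taken from~\cite{Poz}. For $\eps=\LL^n$, the number $\sor_\eps(\sigma,\tau)$ is the statistic $\sor_{\mathbf r}(\sigma,\tau)$ defined there.

Regard $\sigma$ and $\tau$ as perfect matchings between places and letters, with the entries as edges. The cycles in their union, where a common entry counts as a cycle, correspond to the cycles of $\sigma\tau^{-1}$. Give the label $k$ to the entry of $\tau$ that becomes the leading entry of $\tau^{(k)}$, and let $\Cyc_\eps(\sigma,\tau)$ consist of the least label in each cycle. It has $\cyc(\sigma\tau^{-1})$ elements. If $\eps=\LL^n$ or $\tau=e$, each entry of $\tau$ is labeled by its letter, and so $\Cyc_\eps(\sigma,\tau)=\Cyc(\sigma\tau^{-1})$.

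\begin{theorem}\label{thmsort}
Let $\eps$ be admissible for $w$ and let $\tau\le w$. The map $\sigma\mapsto(b_1,\dots,b_n)$ is a bijection from $[e,w]$ to $\prod_k\{0,\dots,h_k-1\}$, and
\[
\Cyc_\eps(\sigma,\tau)=\{k:b_k=0\}.
\]
Consequently, \eqref{main} holds for every $\sigma_0\le w$.
\end{theorem}

\begin{proof}
Consider step $k$ and assume that $\eps_k=\LL$. By Lemma~\ref{lemfiber}, the value of $\delta$ splits $[e,w^{(k)}]$ into $h_k$ classes, and $\partial$ maps each class bijectively onto $[e,w^{(k-1)}]$. By~\eqref{lift}, the interval $[e,w^{(k)}]$ is invariant under all permutations of the last $h_k$ places. Hence the transposition used at step $k$ maps the class of $\sigma_k$ bijectively onto the class of $\tau^{(k)}$. Since $b_k$ identifies the class of $\sigma_k$, the map $\sigma_k\mapsto(b_k,\sigma_{k-1})$ is a bijection
\[
[e,w^{(k)}]\to\{0,\dots,h_k-1\}\times[e,w^{(k-1)}].
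\]
This proves the first claim.

If $b_k=0$, the edge labeled $k$ is common to $\sigma_k$ and $\tau^{(k)}$, and step $k$ removes its cycle. If $b_k\ne0$, this edge and the two edges of $\sigma_k$ adjacent to it are replaced by a single edge of $\sigma_{k-1}$, so the cycle survives with all its other labels. The labels are removed in decreasing order. Therefore $b_k=0$ exactly when $k$ is the least label in its cycle. Together with Corollary~\ref{corinv}, this gives~\eqref{main}.
\end{proof}

When $\tau=e$, we have $b_k=\delta(\sigma_k)$, and $\sigma_{k-1}$ is obtained by removing $k$ from its cycle in $\sigma_k$. Nothing then depends on $w$. Since every word is admissible for $n\cdots21$, we obtain a statistic $\sor_\eps(\sigma)=\sor_\eps(\sigma,e)$ on all of $S_n$. For $\eps=\LL^n$ it is $\sor$, and $(k-a_k)$ and $(k-b_k)$ are the two codes of Foata and Han~\cite{FH}.

\begin{example}
Both $w=25314$ and its inverse contain $312$. The word $\eps=\LL\LL\LL\LL\PP$ is admissible for $w$, with $w^{(4)}=2431$, $w^{(3)}=231$, and heights $(1,2,2,3,2)$. Sorting $w$ to $e$ produces $25314$, $2431$, $213$, $21$, $1$, so $(b_1,\dots,b_5)=(0,1,0,2,1)$. Thus $\sor_\eps(w)=4$ and $\Cyc(w)=\{1,3\}$. In contrast, $\sor(w)=6$, although $\inv$ is at most $5$ on $[e,w]$.
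\end{example}

\subsection{Sorting index for arbitrary intervals}

We now drop all assumptions on $w$ and $\eps$, and sort to the identity. Write $\rho\prec\sigma$ if the sequence $(b_n,\dots,b_1)$ of $\rho$ is lexicographically smaller than that of $\sigma$. This is a total order on $S_n$. Two permutations are neighbors if they differ by a transposition. When $\eps_n=\LL$ and $\sigma(p)=n$, we write $\hat\sigma$ for $\sigma_{n-1}$. It equals $\sigma\,(p\,n)$ with the fixed point $n$ omitted.

\begin{lemma}\label{lemdown}
Every $\sigma\in S_n$ has exactly $\sor_\eps(\sigma)$ neighbors $\rho$ with $\rho\prec\sigma$.
\end{lemma}

\begin{proof}
Let $\eps_n=\LL$. A neighbor in which the letter $n$ has moved precedes $\sigma$ if and only if $n$ has moved to the right, and there are $b_n$ of these. The map $\rho\mapsto\hat\rho$ takes the other neighbors of $\sigma$ bijectively to the neighbors of $\hat\sigma$ in $S_{n-1}$, and $\rho\prec\sigma$ if and only if $\hat\rho\prec\hat\sigma$. The claim follows by induction.
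\end{proof}

\begin{theorem}\label{thmrange}
Let $w\in S_n$ and $\eps\in\{\LL,\PP\}^n$ be arbitrary. For every $d$,
\begin{equation}\label{dom}
|\{\sigma\le w:\sor_\eps(\sigma)\le d\}|\ \le\ |\{\sigma\le w:\inv(\sigma)\le d\}| .
\end{equation}
Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] The word $\eps$ is admissible for $w$.
\item[(b)] The pairs $(\sor_\eps,\Cyc)$ and $(\inv,\Rec_\eps)$ are equidistributed on $[e,w]$.
\item[(c)] $\sum_{\sigma\le w}\sor_\eps(\sigma)=\sum_{\sigma\le w}\inv(\sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $X=[e,w]$. Theorem~\ref{thmsort} shows that (a) implies (b), and (b) clearly implies (c).

Assume (c). Count the pairs of neighbors in $X$ according to their larger element in Bruhat order. This shows that there are $\sum_{\sigma\in X}\inv(\sigma)$ of them. Counting them according to their larger element in the order $\prec$ gives at most $\sum_{\sigma\in X}\sor_\eps(\sigma)$, by Lemma~\ref{lemdown}. Equality means that
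\begin{equation}\label{closed}
\text{every neighbor $\rho\prec\sigma$ of an element $\sigma\in X$ belongs to $X$.}
\end{equation}
We prove by induction on $n$ that~\eqref{closed} implies (a). It suffices to show that $w$ is decreasing at the top. Indeed, Lemma~\ref{lemfiber} then identifies $\{\sigma\in X:\sigma(n)=n\}$ with $[e,\partial w]$, and this set inherits~\eqref{closed}.

Let $\eps_n=\LL$ and $w(p)=n$. We may assume that $p\le n-2$. Set
\[
F=\{\sigma\in X:\sigma(p)=n\},\qquad \theta=(p{+}1\;\,n).
\]
We claim that $F\theta=F$. Take $\sigma\in F$ and let $z=\hat\sigma$. The letter $n$ is in place $p$ in $\sigma$ and $\sigma\theta$, and in place $p+1$ in $\sigma s_p$ and $\sigma\theta s_p$. Multiplying transpositions of $\{p,p+1,n\}$, we find
\[
\hat\sigma=z,\qquad \widehat{\sigma\theta}=zs_p,\qquad \widehat{\sigma s_p}=zs_p,\qquad \widehat{\sigma\theta s_p}=z .
\]
If $zs_p\prec z$, then $\sigma\theta\prec\sigma$, and $\sigma\theta\in X$ by~\eqref{closed}. Otherwise $\sigma\theta s_p$ precedes its neighbor $\sigma s_p$. Now $Xs_p=X$ by~\eqref{lift}, so we obtain in turn $\sigma s_p\in X$, $\sigma\theta s_p\in X$, and $\sigma\theta\in X$. This proves the claim.

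Let $f(i)=\sum_{\sigma\in F}\sigma(i)$. For $p<i<n$, pair $\sigma$ with $\sigma s_i$ whenever both lie in $F$. An unpaired $\sigma\in F$ must have $\sigma(i)<\sigma(i+1)$. Hence $f(i)\le f(i+1)$, with equality only if $Fs_i=F$. The claim gives $f(p+1)=f(n)$, so equality holds for all these $i$. In particular $ws_i\le w$ for $p<i<n$, and $w$ is decreasing at the top.

It remains to prove~\eqref{dom}. Let $K=\mathbb Q(x_1,\dots,x_n)$. View a polynomial in $K[y_1,\dots,y_n]$ as a function on $S_n$, whose value at $\rho$ is found by setting $y_i=x_{\rho(i)}$. We define recursively products $N_\sigma$ of $\sor_\eps(\sigma)$ linear factors, starting from $1$ for $n=1$. If $\eps_n=\LL$ and $\sigma(p)=n$, let
\[
N_\sigma=N_{\hat\sigma}\big|_{y_p=y_n}\cdot\prod_{i>p}(y_i-x_n).
\]
If $\eps_n=\PP$, exchange the roles of places and letters, and of $x$ and $y$. By induction, $N_\sigma$ vanishes at all $\rho\prec\sigma$ but not at $\sigma$. So the $N_\sigma$ with $\sigma\in X$ are linearly independent functions on $X$.

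We use two standard properties of the double Schubert polynomials $\mathfrak S_\rho(y;x)$, $\rho\in S_n$ (see~\cite{KK} and \cite[Chapter VI]{Mac}). Every polynomial of degree at most $d$ in $y$ agrees on $S_n$ with a $K$-linear combination of those with $\inv(\rho)\le d$, and $\mathfrak S_\rho$ vanishes at $\sigma$ unless $\rho\le\sigma$. Thus the polynomials of degree at most $d$ span a space of functions on $X$ whose dimension is at most the right side of~\eqref{dom}. This space contains every $N_\sigma$ with $\sor_\eps(\sigma)\le d$, and the inequality follows.
\end{proof}

With Lemma~\ref{lemsmooth}, this determines the range of the equidistribution.

\begin{corollary}
There is a word $\eps$ for which $\sor_\eps$ and $\inv$ are equidistributed on $[e,w]$ if and only if $w$ is smooth. The statistics $\sor$ and $\inv$ are equidistributed on $[e,w]$ if and only if $[e,w]=S_{\mathbf r}$ for some $\mathbf r$.
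\end{corollary}

\subsection{Connections with colored permutations}

A colored permutation $\sigma$ is a permutation $|\sigma|$ with a color $z\in\{0,\dots,c-1\}$ on each entry. Colors are added modulo $c$, and $c=2$ gives $B_n$. The length used in~\cite{ELW} can be written as
\[
\ell(\sigma)=\inv(|\sigma|)+\sum(2u+z).
\]
The sum is over the entries of color $z>0$, and $u$ counts the entries whose place and letter are both smaller than those of the given one. Let $\Rec^z_\eps(\sigma)$ consist of those $k\in\Rec_\eps(|\sigma|)$ for which the entry deleted at step $k$ has color $z$. Put $\gamma_k(b,0)=b$, and $\gamma_k(b,z)=2k-2-b+z$ for $z>0$.

Suppose that $\eps$ is admissible for $w$ and that $|\sigma|,|\tau|\le w$. Sort $|\sigma|$ to $|\tau|$ as before. At step $k$, let $z_k$ be the color of the leading entry of $\tau^{(k)}$ minus that of the leading entry of $\sigma_k$. If $b_k\neq0$, the step replaces the leading entry of $\sigma_k$ and one other entry, of color $z'$, by a single new entry, which receives the color $z'-z_k$. Define
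\[
\sor_\eps(\sigma,\tau)=\sum_k\gamma_k(b_k,z_k).
\]
For $\eps=\LL^n$ and $\tau=e$ this is the sorting index of~\cite{ELW}. The color of a cycle is the total color of its edges from $\tau$ minus the total color of its edges from $\sigma$. Let $\Cyc^z_\eps(\sigma,\tau)$ be the set of least labels of the cycles of color $z$.

\begin{corollary}
If $\eps$ is admissible for $w$ and $|\tau|\le w$, then the tuples
\[
\bigl(\sor_\eps(\cdot,\tau),\Cyc_\eps^0(\cdot,\tau),\dots,\Cyc_\eps^{c-1}(\cdot,\tau)\bigr)\quad\text{and}\quad\bigl(\ell,\Rec_\eps^0,\dots,\Rec_\eps^{c-1}\bigr)
\]
are equidistributed on the colored permutations $\sigma$ with $|\sigma|\le w$.
\end{corollary}

\begin{proof}
The colors of $\sigma_k$ can be recovered from $b_k$, $z_k$, and $\sigma_{k-1}$. So, by Theorem~\ref{thmsort}, the pairs $(b_k,z_k)$ range independently over $\{0,\dots,h_k-1\}\times\{0,\dots,c-1\}$. A step with $b_k\ne0$ preserves the color of each cycle, and a step with $b_k=0$ removes a cycle of color $z_k$. Hence $\Cyc^z_\eps=\{k:(b_k,z_k)=(0,z)\}$.

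Let $\zeta_k$ be the color of the leading entry of $\sigma^{(k)}$. The pairs $(a_k,\zeta_k)$ range over the same set, and $\Rec^z_\eps=\{k:(a_k,\zeta_k)=(0,z)\}$. This leading entry has $u=k-1-a_k$, because every entry deleted before it has a larger place or a larger letter. Therefore $\ell(\sigma)=\sum_k\gamma_k(a_k,\zeta_k)$.
\end{proof}

\section{Finite Coxeter groups}\label{S:W}

Let $(W,S)$ be a finite Coxeter system acting on a Euclidean space $V$, and let $s_\alpha$ be the reflection in the root $\alpha$. For $g\in W$, let $\Mov(g)$ be the image of $g-1$. Carter's lemma~\cite{Carter} says that $\ell'(g)=\dim\Mov(g)$. For a root $\alpha$, the space $U=\Mov(g)+\mathbb R\alpha$ equals $\Mov(gs_\alpha)+\mathbb R\alpha$. Since $\ell'(g)$ and $\ell'(gs_\alpha)$ have opposite parity, it follows that
\begin{equation}\label{pm}
\{\ell'(g),\ell'(gs_\alpha)\}=\{\dim U-1,\ \dim U\}.
\end{equation}

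The Bruhat graph of $[e,w]$ joins two elements when they differ by a reflection. It is connected and bipartite, and each vertex $x$ has exactly $\ell(x)$ smaller neighbors. The element $w$ is rationally smooth if this graph is regular, necessarily of degree $\ell(w)$. By the Carrell-Peterson theorem~\cite{Carrell}, this is equivalent to $P_w(q)=\sum_{\sigma\le w}q^{\ell(\sigma)}$ being palindromic. In that case
\begin{equation}\label{exps}
P_w(q)=\prod_{i=1}^{|S|}[m_i+1]_q
\end{equation}
for a unique multiset of nonnegative integers $m_i$, the exponents of $w$. For Weyl groups, see~\cite[Theorem 3.1]{Slofstra}. For the other groups, \eqref{exps} follows from~\cite[Theorem 1.8]{GG} and the classical formula for the longest element.

\subsection{Reflection length on rationally smooth intervals}

Write $X=[e,w]$. For $x\in X$, let $A(x)$ be the set of positive roots $\alpha$ with $s_\alpha x\in X$. The rational functions in the next proof are, up to sign, the coefficients in the nil Hecke ring of Kostant and Kumar~\cite{KK}. Their connection with degrees in the Bruhat graph goes back to Dyer~\cite{Dyer}.

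\begin{lemma}\label{lemaxial}
Let $w$ be rationally smooth, $x\in X$, and $\alpha\in A(x)$. For every subspace $U$ containing $\alpha$, we have $|A(x)\cap U|=|A(s_\alpha x)\cap U|$.
\end{lemma}

\begin{proof}
We regard roots as linear polynomials in $\mathrm{Sym}(V)$ and define rational functions $c_x$ for $x\in W$. Start with $c_e=1$ and $c_x=0$ for $x\ne e$. For each letter $s$ of a reduced word for $w$, from left to right, replace the family $(c_x)$ by
\[
c'_x=\frac{c_x+c_{xs}}{x(\alpha_s)},
\]
where $\alpha_s$ is the simple root of $s$. At the end, each $c_x$ is homogeneous of degree $-\ell(w)$ and has a product of roots as its denominator. Also $c_w\ne0$, and $c_x=0$ for $x\notin X$ by the subword property.

Let $\mathcal O_\alpha$ be the ring of rational functions without a pole along $\alpha=0$. We claim that, at every stage and for all $x$ and $\alpha$,
\begin{equation}\label{poles}
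\alpha c_x\in\mathcal O_\alpha\quad\text{and}\quad c_x+c_{s_\alpha x}\in\mathcal O_\alpha .
\end{equation}
This holds at the start. For the inductive step, let $\beta=x(\alpha_s)$. If $\beta=\pm\alpha$, then $s_\alpha x=xs$, so the numerator of $c'_x$ lies in $\mathcal O_\alpha$ and $c'_x+c'_{s_\alpha x}=0$. Otherwise $\beta$ and $s_\alpha\beta$ are units of $\mathcal O_\alpha$ that are congruent modulo $\alpha$. Then $\alpha c'_x\in\mathcal O_\alpha$, and
\[
c'_x+c'_{s_\alpha x}=\frac{(c_x+c_{s_\alpha x})+(c_{xs}+c_{s_\alpha xs})}{\beta}+\Bigl(\frac1{s_\alpha\beta}-\frac1\beta\Bigr)(c_{s_\alpha x}+c_{s_\alpha xs})\in\mathcal O_\alpha .
\]

Now consider the final family. By~\eqref{poles}, for $x\in X$ the product $\kappa_x=c_x\prod_{\beta\in A(x)}\beta$ is a polynomial. It is constant, because $|A(x)|=\ell(w)$. For $\alpha\in A(x)$, the second condition in~\eqref{poles} gives
\[
\kappa_x\prod_{\beta\in A(s_\alpha x)\setminus\{\alpha\}}\beta\ \equiv\ -\kappa_{s_\alpha x}\prod_{\beta\in A(x)\setminus\{\alpha\}}\beta\pmod\alpha .
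\]
Since $\kappa_w\ne0$ and the graph is connected, all $\kappa_x$ are nonzero. Unique factorization in $\mathrm{Sym}(V/\mathbb R\alpha)$ now gives a bijection between $A(x)\setminus\{\alpha\}$ and $A(s_\alpha x)\setminus\{\alpha\}$ under which corresponding roots are proportional modulo $\alpha$. One of two such roots lies in $U$ if and only if the other does.
\end{proof}

For a subspace $U$, let $G_U=\{g\in W:\Mov(g)\subseteq U\}$. This is the pointwise stabilizer of $U^\perp$, so it is generated by the reflections $s_\alpha$ with $\alpha\in U$. Intersections of Bruhat intervals with cosets of such subgroups were studied by Billey and Braden~\cite{BBr}; see also~\cite{GL}.

\begin{lemma}\label{lemsign}
Let $w$ be rationally smooth and let $x\in X$. If $A(x)\cap U\ne\emptyset$, then $X\cap G_Ux$ has equally many elements of even and of odd length.
\end{lemma}

\begin{proof}
Starting anywhere in $X\cap G_Ux$, multiply on the left by reflections of $G_U$ as long as this lowers the length. We stay in $X$ and stop at an element $x_0$ for which $x_0^{-1}$ takes every positive root in $U$ to a positive root. The coset has only one such element, since $G_U$ acts simply transitively on its chambers. So the subgraph induced on $X\cap G_Ux$ is connected. By Lemma~\ref{lemaxial} it is regular, and its degree is positive. The two parts of such a bipartite graph have the same size.
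\end{proof}

\begin{theorem}\label{thmbase}
An element $w$ of a finite Coxeter group is rationally smooth if and only if the polynomial
\[
Q_{\sigma_0}(t)=\sum_{\sigma\le w}t^{\ell'(\sigma\sigma_0^{-1})}
\]
is the same for all $\sigma_0\le w$.
\end{theorem}

\begin{proof}
The coefficient of $t$ in $Q_{\sigma_0}$ is the degree of $\sigma_0$ in the Bruhat graph, so the condition implies rational smoothness.

Conversely, let $w$ be rationally smooth. It is enough to compare two adjacent vertices $\sigma_0$ and $s_\alpha\sigma_0$ of $X$. For $\sigma\in X$ put
\[
U(\sigma)=\Mov(\sigma\sigma_0^{-1})+\mathbb R\alpha .
\]
For a subspace $U$ containing $\alpha$, the elements $\sigma\in X$ with $U(\sigma)\subseteq U$ form the set $X\cap G_U\sigma_0$. By Lemma~\ref{lemsign}, the signs $(-1)^{\ell'(\sigma\sigma_0^{-1})}$ sum to zero over this set. By induction on $\dim U$, they also sum to zero over
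\[
X_U=\{\sigma\in X:U(\sigma)=U\}.
\]
Let $d=\dim U$. By~\eqref{pm}, the value of $\ell'(\sigma\sigma_0^{-1})$ is then $d$ on one half of $X_U$ and $d-1$ on the other half. Replacing $\sigma_0$ by $s_\alpha\sigma_0$ exchanges the two values. Hence every $X_U$ contributes equally to $Q_{\sigma_0}$ and $Q_{s_\alpha\sigma_0}$.
\end{proof}

\begin{theorem}\label{thmproduct}
If $w$ is a rationally smooth element of a finite Coxeter group, with exponents $m_i$, then $Q_{\sigma_0}(t)=\prod_i(1+m_it)$ for every $\sigma_0\le w$.
\end{theorem}

\begin{proof}
Both sides are multiplicative, so we may assume that $W$ is irreducible and $w\ne e$. For rationally smooth $w$, the polynomial $Q_w$ is the Poincar\'e polynomial of the inversion arrangement of $w$~\cite{HLSS,Hultman}. For Weyl groups, the latter equals $\prod_i(1+m_it)$ by~\cite[Corollary 3.4]{Slofstra}, and Theorem~\ref{thmbase} finishes the proof.

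The remaining groups have rank at most $4$, so both polynomials have degree at most $4$. It suffices to show that they agree at $t=\pm1$ and in the coefficients of $1$, $t$, and $t^2$. Let $L=\ell(w)=\sum m_i$. Both polynomials begin with $1+Lt$ and take the value $|X|$ at $t=1$.

Lemma~\ref{lemsign} with $U=V$ gives $Q_{\sigma_0}(-1)=0$. Suppose that $X$ contains $p$ simple reflections. By~\eqref{exps}, exactly $p$ exponents are nonzero, and $X$ has $\binom p2+|\{i:m_i\ge2\}|$ elements of length two. This number is at most $\binom p2+p-1$, since the Coxeter diagram is a forest. So some $m_i$ equals $1$, and the product also vanishes at $t=-1$.

Let $N$ be the coefficient of $t^2$ in $Q_{\sigma_0}$. Take $x\in X$ and a plane $U$ with $r=|A(x)\cap U|\ge2$, and let $x_0$ be as in the proof of Lemma~\ref{lemsign}. The map $g\mapsto gx_0$ preserves the directions of edges, so it identifies $X\cap G_Ux$ with a Bruhat order ideal of the dihedral group $G_U$. This ideal has even size and is therefore an interval. Its graph is $K_{r,r}$, and its vertices have $0,1,1,\dots,r-1,r-1,r$ smaller neighbors in it. The average of $\binom j2$ over these $2r$ values $j$ is
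\[
\tfrac1{12}\Bigl(4\tbinom r2-(r-1)\Bigr).
\]
Moreover, exactly $r-1$ elements $\sigma\in X$ satisfy $\Mov(\sigma x^{-1})=U$. For fixed $x$, summing over $U$ thus gives $\sum\binom r2=\binom L2$ and, by Theorem~\ref{thmbase}, $\sum(r-1)=N$. Each pair of smaller neighbors of a vertex determines one plane. It follows that the average of $\binom{\ell(x)}2$ over $X$ is $\frac1{12}\bigl(4\binom L2-N\bigr)$. By~\eqref{exps}, the same average is
\[
\frac13\sum_i\binom{m_i}2+\frac14\sum_{i<j}m_im_j=\frac1{12}\Bigl(4\binom L2-\sum_{i<j}m_im_j\Bigr).
\]
Hence $N=\sum_{i<j}m_im_j$, as required.
\end{proof}

\subsection{Type $D_n$ permutations}

Call a signed permutation even or odd according to its number of minus signs, so that $D_n$ consists of the even elements of $B_n$. For $\sigma\in B_k$, let $p=\sigma^{-1}(k)\in\{\pm1,\dots,\pm k\}$ and $\hat\sigma=\sigma\,(p\,k)\in B_{k-1}$. Here $(p\,k)$ exchanges $p$ with $k$ and $-p$ with $-k$, and is the identity if $p=k$. The parities of $\sigma$ and $\hat\sigma$ differ exactly when $p=-k$. If $p\ne k$, the root of $(p\,k)$ is not orthogonal to the $k$-th coordinate vector, which $\hat\sigma$ fixes. So, by~\eqref{pm},
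\begin{equation}\label{stepD}
\dim\Mov(\sigma)=\dim\Mov(\hat\sigma)+\chi(p\ne k).
\end{equation}

We let the cost of a step depend on the current parity. The empty permutation has $\sor^*=0$, and $\sor^*(\sigma)-\sor^*(\hat\sigma)$ is given by the following table.
\begin{center}
\begin{tabular}{c|ccc}
 & $p>0$ & $-k<p<0$ & $p=-k$\\ \hline
$\sigma$ even & $k-p$ & $k+|p|-2$ & $2k-2$\\
$\sigma$ odd & $k-p$ & $k+|p|-1$ & $k-1$
\end{tabular}
\end{center}
The first row consists of the distances in Petersen's $\sor_D$. For example, $\sor^*(\bar1\bar2\bar3\bar4)=6+2+2+0=10$.

To define a partner for the length, take $\sigma\in D_n$ and consider the subword formed by the letters of absolute value at most $k$. Let $p_k$ be the place of $\pm k$ in this subword, taken with the sign of that letter. The map $\sigma\mapsto(p_2,\dots,p_n)$ is a bijection from $D_n$ to $\prod_{k=2}^n\{\pm1,\dots,\pm k\}$. In the usual formula~\cite[Section 8.2]{BB}
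\[
\ell(\sigma)=|\{i<j:\sigma(i)>\sigma(j)\}|+|\{i<j:-\sigma(i)>\sigma(j)\}|,
\]
assign each pair to its letter of larger absolute value. Then the letter $\pm k$ contributes $k-p_k$ if $p_k>0$, and $k+|p_k|-2$ if $p_k<0$.

Now read $p_n,\dots,p_2$, keeping a state which is even at first. The even state becomes odd on reading $p_k=-k$, and the odd state becomes even on reading $p_k=-1$. Otherwise the state is unchanged. Set
\[
\nmin^*(\sigma)=|\{k\ge2:p_k\ne k\}|+\chi(\text{the final state is odd}).
\]

\begin{theorem}\label{thmD}
For all $n\ge2$,
\[
\sum_{\sigma\in D_n}q^{\sor^*(\sigma)}t^{\ell'(\sigma)}=\sum_{\sigma\in D_n}q^{\ell(\sigma)}t^{\nmin^*(\sigma)}=\bigl(1+tq[n-1]_q\bigr)\prod_{i=1}^{n-1}\bigl(1+tq[2i-1]_q\bigr).
\]
\end{theorem}

\begin{proof}
We omit the subscript $q$. Let $E_k$ and $O_k$ be the sums of $q^{\sor^*(\sigma)}t^{\dim\Mov(\sigma)}$ over the even and the odd $\sigma\in B_k$. Then $E_1=1$ and $O_1=t$. The table and~\eqref{stepD} give
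\begin{align*}
E_k&=\bigl(1+t(q+q^{k-1})[k-1]\bigr)E_{k-1}+tq^{2k-2}O_{k-1},\\
O_k&=\bigl(1+tq[2k-2]\bigr)O_{k-1}+tq^{k-1}E_{k-1}.
\end{align*}
The same initial values and recurrences hold for the sums of $q^{\ell}t^{\nmin^*}$ over all $(p_2,\dots,p_k)$, when the reading starts in the even and in the odd state. In the odd state, for instance, $p_k=-1$ contributes $k-1$ to $\ell$, while the values other than $k$ and $-1$ contribute $1,\dots,2k-2$, once each. This proves the first equality.

Let $\Pi_k=\prod_{i=1}^{k-1}(1+tq[2i-1])$. We claim that
\[
E_k=(1+tq[k-1])\,\Pi_k,\qquad O_k=t[k]\,\Pi_k .
\]
This holds for $k=1$, and the inductive step amounts to the identities
\begin{align*}
\bigl(1+t(q+q^{k-1})[k-1]\bigr)\bigl(1+tq[k-2]\bigr)+t^2q^{2k-2}[k-1]&=\bigl(1+tq[k-1]\bigr)\bigl(1+tq[2k-3]\bigr),\\
\bigl(1+tq[2k-2]\bigr)[k-1]+q^{k-1}\bigl(1+tq[k-2]\bigr)&=[k]\bigl(1+tq[2k-3]\bigr).
\end{align*}
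Both follow by comparing coefficients of powers of $t$, using
\[
[k-2]+q^{k-2}[k-1]=[2k-3]=(1+q^{k-2})[k-2]+q^{2k-4}.\qedhere
\]
\end{proof}

In types $A_n$ and $B_n$, the sorting index is a sum of heights of roots in a shortest factorization into reflections~\cite{Petersen}. No statistic of that form can replace $\sor^*$ in $D_4$. The positive roots of $D_4$ fall into three orthogonal quadruples, with heights $(1,1,1,5)$, $(1,3,3,3)$, and $(2,2,2,4)$. These contain nine pairs of total height $6$. The products of the corresponding reflections are nine distinct elements, each with only one shortest factorization up to order. But the coefficient of $q^6t^2$ in Theorem~\ref{thmD} is $8$ when $n=4$.

\subsection{Sorting index for rationally smooth intervals}

Let $W_J$ be the subgroup generated by $J\subseteq S$, let ${}^JW$ be the set of minimal representatives of the cosets $W_Jx$, and let $S(v)$ be the set of simple reflections below $v$. Following~\cite{Slofstra}, a factorization $w=uv$ with $u\in W_J$ and $e\ne v\in{}^JW$ is a \emph{chain decomposition} if $us<u$ for all $s\in S(v)\cap J$ and the set $[e,v]\cap{}^JW$ is a chain $v_0<v_1<\dots<v_m$. In this case $\ell(v_i)=i$, and by~\cite[Lemma 4.1]{Slofstra},
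\begin{equation}\label{chain}
[e,w]=[e,u]v_0\sqcup\dots\sqcup[e,u]v_m .
\end{equation}
Thus $P_w=[m+1]_qP_u$, and $u$ is rationally smooth if $w$ is.

We use the following result of Gasharov~\cite{Gasharov} and Billey~\cite{Billey}, in the form given in~\cite[Theorem 4.3]{Slofstra}. If $w\ne e$ is rationally smooth in a group of type $A_n$, $B_n$, or $D_n$, then either one of $w$ and $w^{-1}$ has a chain decomposition, or $w$ is the longest element of a standard parabolic subgroup of type $D_k$.

\begin{lemma}\label{lemchain}
Let $w=uv$ be a chain decomposition. For $i\ne j$ there is a unique reflection $\theta_{ij}$ with $W_Jv_i\theta_{ij}=W_Jv_j$, and it satisfies $[e,u]v_i\theta_{ij}=[e,u]v_j$.
\end{lemma}

\begin{proof}
Choose $\omega\in V$ with stabilizer $W_J$. The reflection must exchange the distinct vectors $v_i^{-1}\omega$ and $v_j^{-1}\omega$, so it is unique if it exists. There are $j$ reflections $\theta$ with $v_j\theta<v_j$, and all of them lie in $W_{S(v)}$. For each, the minimal representative of $W_Jv_j\theta$ is one of $v_0,\dots,v_{j-1}$. By uniqueness, each of these representatives occurs. So $\theta_{ij}=\theta_{ji}$ exists and lies in $W_{S(v)}$. The element $v_i\theta_{ij}v_j^{-1}$ therefore belongs to $W_{J\cap S(v)}$, and right multiplication by this group preserves $[e,u]$ by the lifting property.
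\end{proof}

Let $w$ be rationally smooth of type $A_n$, $B_n$, or $D_n$, and let $\sigma,\sigma_0\le w$. We define $\sor_w(\sigma,\sigma_0)$ and $\nmin_w(\sigma)$ recursively. Both are $0$ if $w=e$. If $w$ has a chain decomposition $w=uv$, fix one and use~\eqref{chain} to write $\sigma=yv_i$ and $\sigma_0=y_0v_j$. Define $y'\le u$ by $\sigma\theta_{ij}=y'v_j$, where $\theta_{jj}=e$. Let $b\in\{0,\dots,m\}$ be congruent to $i-j$ modulo $m+1$, and set
\[
\sor_w(\sigma,\sigma_0)=b+\sor_u(y',y_0),\qquad \nmin_w(\sigma)=\chi(i\ne0)+\nmin_u(y).
\]
If only $w^{-1}$ has a chain decomposition, apply this rule to $w^{-1}$, $\sigma^{-1}$, and $\sigma_0^{-1}$. In the remaining case $[e,w]$ is a group $D_k$, and we set
\[
\sor_w(\sigma,\sigma_0)=\sor^*(\sigma\sigma_0^{-1}),\qquad \nmin_w(\sigma)=\nmin^*(\sigma).
\]
The choice of decompositions plays the role of the word $\eps$. For the whole group $B_n$, the chain $B_n\supset B_{n-1}\supset\cdots$ and $\sigma_0=e$ give Petersen's $\sor_B$ and $\nmin_B$.

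\begin{theorem}\label{thmclassical}
Let $w$ be a rationally smooth element of type $A_n$, $B_n$, or $D_n$, with exponents $m_i$. For every $\sigma_0\le w$,
\[
\sum_{\sigma\le w}q^{\sor_w(\sigma,\sigma_0)}t^{\ell'(\sigma\sigma_0^{-1})}=\sum_{\sigma\le w}q^{\ell(\sigma)}t^{\nmin_w(\sigma)}=\prod_i\bigl(1+tq[m_i]_q\bigr).
\]
\end{theorem}

\begin{proof}
We follow the recursion. The case $w=e$ is trivial, and the case $[e,w]=D_k$ is Theorem~\ref{thmD}. Taking inverses preserves $\ell(\sigma)$ and $\ell'(\sigma\sigma_0^{-1})$. So let $w=uv$ be a chain decomposition. The nonzero exponents of $w$ are those of $u$ together with $m$.

By~\eqref{chain} and Lemma~\ref{lemchain}, the maps $\sigma\mapsto(i,y)$ and $\sigma\mapsto(b,y')$ are bijections from $[e,w]$ to $\{0,\dots,m\}\times[e,u]$. We have $\ell(\sigma)=i+\ell(y)$. Put $g=y'y_0^{-1}\in W_J$. If $b=0$, then $\sigma\sigma_0^{-1}=g$. If $b\ne0$, then $\sigma\sigma_0^{-1}=gs_\alpha$ with $s_\alpha=\sigma_0\theta_{ij}\sigma_0^{-1}$, and this product is not in $W_J$. Hence $\alpha$ is not orthogonal to the vector $\omega$ from Lemma~\ref{lemchain}, whereas $\Mov(g)$ is. By~\eqref{pm},
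\[
\ell'(\sigma\sigma_0^{-1})=\chi(b\ne0)+\ell'(y'y_0^{-1}).
\]
So each of the two sums for $w$ is $1+tq[m]_q$ times the corresponding sum for $u$.
\end{proof}

The chain step is valid in every finite Coxeter group, but in the exceptional groups the recursion can stop at other elements, such as the longest element of $F_4$ or $E_8$. Equation~\eqref{exps} and Theorem~\ref{thmproduct} still imply that there are two bijections from $[e,w]$ to $\prod_i\{0,\dots,m_i\}$, one taking $\ell(\sigma)$ to the sum of the coordinates and the other taking $\ell'(\sigma\sigma_0^{-1})$ to the number of nonzero coordinates. Thus statistics that satisfy Theorem~\ref{thmclassical} exist for every rationally smooth element of every finite Coxeter group. We do not know a natural choice of these bijections in the exceptional cases.

\end{document}
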